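\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{COST}}
\newcommand{\eps}{\epsilon}
\newcommand{\err}{\mathcal{E}}

\title{Facility Location and $O(k)$-Space Clustering\\ on Streams of Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $t$-semirandom stream is a random-order stream rearranged by an adversary who can hold $t$ elements at once.
Lang showed that metric $k$-median can be approximated within a constant on such a stream by storing $O(k\log t)$ points.
For adversarial order, this matches the long-standing bound of $O(k\log n)$ points.

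We remove the logarithm.
For every fixed $\eps>0$, we give a one-pass algorithm that stores $O(k)$ points and has $O(k)$ worst-case update time on streams of \emph{any} order, in any metric space.
It reports a weighted subset to which the stream can be moved at an expected cost of at most $2+\eps$ times the $k$-median optimum.
The linear dependence on $k$ and the constant $2$ are both optimal.
The result extends to $k$-means and to the standard $M$-estimators.

For online facility location the order does matter, and we determine the leading term: the optimal competitive ratio on $t$-semirandom streams is $(1+o(1))\frac{\ln t}{\ln\ln t}$.
The leading constant was previously known to lie between $1/3$ and $2$.
\end{abstract}

\section{Introduction}

A streaming algorithm can often save resources if its input arrives in random order.
To measure how much of the saving survives when the order is only partly random, Guha and McGregor proposed the following model.

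\begin{definition}[$t$-semirandom order,~\cite{GM06}]
The input is shuffled uniformly at random and then reordered by an adversary.
The result is $t$-semirandom if, whenever a point is delivered, fewer than $t$ of its predecessors in the shuffled order are still undelivered.
\end{definition}

\noindent
We use the indexing of~\cite{L18}, in which $t=1$ is random order and $t=n$ is adversarial order.
Lang~\cite{L18} proved that the optimal competitive ratio for online facility location in this model is $\Theta(\frac{\log t}{\log\log t})$.
From this he derived his main theorem on clustering, an $O(1)$-approximation for $k$-median that stores $O(k\log t)$ points.
The first bound came with a matching lower bound and the second did not.
This leaves a question:
\begin{quotation}
\noindent
Must the memory needed for metric $k$-median grow with the power of the adversary?
\end{quotation}

\noindent
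We show that the answer is no.
The logarithm in the earlier algorithms arises because a stream can approach an optimal center through many distance scales, causing one facility to open at each scale.
We close the outdated facilities and merge their clusters.
Mistakes are still made at every scale.
However, if each cluster is represented by a sample of its own points, then a mistake is harmful only at a scale that separates two optimal centers.
Up to lower-order bookkeeping, there are only $O(k)$ places and scales where this can happen.

\subsection{Our Contributions}

Section~\ref{sec:ofl} shows that Meyerson's algorithm, with a rescaled opening probability, is $(1+o(1))\frac{\ln t}{\ln\ln t}$-competitive on $t$-semirandom streams.
Section~\ref{sec:lower} shows that no randomized algorithm has a smaller leading constant.
Table~\ref{tab:ofl} gives the comparison.
These two sections sharpen the arguments of~\cite{F08,L18} and are independent of the rest of the paper.

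Section~\ref{sec:clustering} contains our main result, Theorem~\ref{thm:main}.
For fixed $\eps$, it gives an algorithm that stores $O(k)$ points and spends $O(k)$ time per update, in any order of arrival.
The algorithm needs no knowledge of $n$, $t$, or the aspect ratio.
As Table~\ref{tab:clustering} shows, it attains the accuracy of~\cite{BLLR21} with the space that was previously known only for random order.
Our polynomial dependence on $1/\eps$ is worse than that of~\cite{BLLR21}.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|}
\hline
Source & Upper bound & Lower bound\\ \hline
\cite{L18} & $2+o(1)$ & $1/3$\\ \hline
This paper & $1+o(1)$ & $1-o(1)$\\ \hline
\end{tabular}
\caption{Coefficient of $\frac{\log t}{\log\log t}$ in the competitive ratio of online facility location.}
\label{tab:ofl}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Order & Points stored & Cost of summary$/\opt$ & Source\\ \hline
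any & $O(k\log^2 n)$ & $O(1)$ & \cite{COP03}\\ \hline
any & $O(k\log n)$ & $O(1)$ & \cite{BMOR11}\\ \hline
any & $O(k\log n)$ & $2+\eps$ & \cite{BLLR21}\\ \hline
$t$-semirandom & $O(k\log t)$ & $O(1)$ & \cite{L18}\\ \hline
any & $O(k)$ & $2+\eps$ & This paper\\ \hline
\end{tabular}
\caption{One-pass algorithms for metric $k$-median, for fixed $\eps$.}
\label{tab:clustering}
\end{table}

\subsection{Prior Work}

\paragraph{Online Facility Location:}
Meyerson~\cite{M01} introduced the problem and gave a constant ratio for random order.
Fotakis~\cite{F08} proved that the ratio for adversarial order is $\Theta(\frac{\log n}{\log\log n})$.
In random order, Kaplan, Naori and Raz~\cite{KNR23} reached ratio $3$ by rescaling the opening probability, a device that we also use.
Huang and Jiang~\cite{HJ26} lowered this to $2.42$.
Nonuniform costs and batched arrivals are studied in~\cite{PT26,GLR26}.
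Our results on facility location concern large $t$ and do not affect these constants.

\paragraph{Facility Location with Closings:}
The closest precursors of our grouping routine are due to Fotakis.
His incremental algorithm~\cite{F06} obtains a constant ratio by merging clusters, but it retains past demands.
His memoryless algorithm~\cite{F11} stores only the open facilities, and closes one when a new facility appears in a ball around it.
We borrow this idea of replacement balls.
The guarantee in~\cite{F11} concerns the locations of the facilities, whereas a summary for $k$-median also needs accurate weights.

\paragraph{Streaming $k$-median and $k$-means:}
Guha et al.~\cite{GMMMO03} gave the first constant approximation, in space $n^{\Omega(1)}$.
Charikar, O'Callaghan and Panigrahy~\cite{COP03} reached polylogarithmic space by running online facility location in phases with a growing facility cost.
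That scheme underlies~\cite{BMOR11,L18} and our Algorithm~\ref{alg:main}.
Braverman, Lang, Levin and Rudoy~\cite{BLLR21} summarize the stream in segments, obtain the factor $2+\eps$ with $O(\eps^{-3}k\log n)$ points, and show that $2$ is optimal.
In Euclidean space, Cohen-Addad, Woodruff and Zhou~\cite{CWZ23} obtained $o(\log n)$ words, and Wang, Woodruff, Xie and Zhou~\cite{WWXZ26} obtained a number of words independent of $n$.
These algorithms round coordinates, which is not possible in a general metric.
We know of no earlier bound for general metrics and adversarial order that is independent of $n$.

\section{Preliminaries}

We work in a metric space $(\mathcal X,d)$.
All sets are multisets, and a point of integer weight $w$ stands for $w$ copies of that point.
For a constant $z\ge1$, let
\[
\cost(A,C)=\sum_{a\in A}\min_{c\in C}d(a,c)^z,\qquad \opt_k(A)=\min_{C\subset\mathcal X,\ |C|\le k}\cost(A,C).
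\]
The cases $z=1$ and $z=2$ are $k$-median and $k$-means.
Constants in $O(\cdot)$ may depend on $z$.
We write $x^+=\max(x,0)$.

In online facility location we have $z=1$ and an opening cost $f>0$.
Each point must be connected on arrival to an open facility, and no decision can be undone.
The offline optimum is $\min_k(kf+\opt_k(S))$.
The adversary may know the input and the whole shuffled order, but not the coins of the algorithm.

\begin{definition}[Transport Distance]
If $A$ and $B$ have equal total weight, then $W(A,B)$ is the minimum of $(\sum_{a\in A}d(a,\pi(a))^z)^{1/z}$ over all bijections $\pi:A\to B$.
\end{definition}

\noindent
We use three standard properties.
The function $W$ obeys the triangle inequality.
It satisfies $W(A\cup A',B\cup B')^z\le W(A,B)^z+W(A',B')^z$.
Finally, for every $C$,
\begin{equation}\label{eq:lip}
\cost(B,C)^{1/z}\le\cost(A,C)^{1/z}+W(A,B).
\end{equation}
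The first and last follow from Minkowski's inequality.
By~\eqref{eq:lip}, a weighted set that is close to the stream in $W$ can be clustered in place of the stream.

A streaming algorithm can compute the distance between two stored points in constant time.
Space is counted in stored points, each accompanied by $O(1)$ numbers.

\section{Online Facility Location}\label{sec:ofl}

Let $\delta(p)$ be the distance from an arriving point $p$ to the nearest open facility.
The algorithm $\texttt{OFL}(f')$ of~\cite{M01} opens a facility at $p$ with probability $\theta(p)/f'$, where $\theta(p)=\min(\delta(p),f')$.
We allow $f'$ to differ from the true cost $f$.
Write $\theta(Z)=\sum_{p\in Z}\theta(p)$.
The connection cost of $p$ is at most $\theta(p)$, so the expected total cost on a stream $S$ is at most $(1+f/f')E[\theta(S)]$.

\begin{theorem}\label{thm:ofl}
Let $t,r\ge2$ and let $h$ be an integer with $r^h\ge6t$.
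On a $t$-semirandom stream $S$, for every $k\ge1$,
\[
E[\theta(S)]\le(r+5)\opt_k(S)+(h+3)kf'.
\]
\end{theorem}
\begin{proof}
Let $X$ be an optimal cluster with center $c$ and cost $A$.
Adding the bounds of Lemmas~\ref{lem:GM} and~\ref{lem:B} below gives $E[\theta(X)]\le(r+5)A+(h+3)f'$.
Sum over the $k$ clusters.
\end{proof}

We split $X$ as in~\cite{L18}.
Let $a=A/|X|$.
The set $G$ contains the points within $2a$ of $c$, the set $B$ contains those farther than $2r^ha$, and $M$ contains the rest.
Write $A_Z=\cost(Z,c)$.
Markov's inequality gives $|G|\ge|X|/2$ and $|B|\le|G|/r^h$.

\begin{fact}[\cite{M01}]\label{fact:wait}
For a fixed set $Z$, the sum of $\theta(p)$ over the points of $Z$, up to and including the first that opens, has expectation at most $f'$.
\end{fact}
\begin{proof}
The expectation is $f'$ times the expected number of openings among these points.
\end{proof}

\begin{lemma}\label{lem:GM}
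$E[\theta(G)]\le f'+A_G+2A$ and $E[\theta(M)]\le hf'+(r+1)A_M$.
\end{lemma}
\begin{proof}
Once a point of $G$ has opened, $\delta(p)\le d(p,c)+2a$ for later $p\in G$.
Divide $M$ into the $h$ rings $2r^{j-1}a<d(p,c)\le2r^ja$.
Once a point of a ring has opened, $\delta(p)\le(r+1)d(p,c)$ for later $p$ in that ring.
Fact~\ref{fact:wait} accounts for the remaining points.
\end{proof}

Only the bound for $B$ uses the order of the stream.
We prove it by matching $B$ into $G$.

\begin{lemma}\label{lem:B}
$E[\theta(B)]\le f'+A_B+A_G+E[\theta(G)]$.
\end{lemma}
\begin{proof}
Match the $j$th delivered point $b$ of $B$ with the $j$th delivered point $g$ of $G$, provided that $g$ comes first.
In that case $\theta(b)\le\theta(g)+d(b,c)+d(g,c)$.
An unmatched point has $\theta(b)\le f'$, so it suffices to show that at most one point is unmatched in expectation.

Suppose that $n_j$ points of $G$ precede the $j$th point of $B$ in the shuffled order.
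One of the first $j$ delivered points of $B$ has at least $n_j$ predecessors in $G$, and at most $t-1$ of these are undelivered when it arrives.
The $j$th match therefore succeeds if $n_j\ge j+t-1$.
If it fails, then at least $j$ of the first $2j+t-2\le jt$ points of $G\cup B$ in the shuffled order belong to $B$.
This has probability at most $\binom{jt}{j}r^{-hj}\le(e/6)^j\le2^{-j}$.
Sum over $j\ge1$.
\end{proof}

\subsection{Application to the Competitive Ratio}

Let $L_t=\frac{\ln t}{\ln\ln t}$.

\begin{corollary}
$\texttt{OFL}(f/\ln\ln t)$ is $(1+o(1))L_t$-competitive on $t$-semirandom streams.
For a constant $q>0$, the algorithm $\texttt{OFL}(f/q)$, which does not need to know $t$, is $(1+1/q+o(1))L_t$-competitive.
\end{corollary}
\begin{proof}
With $f'=f/q$, Theorem~\ref{thm:ofl} bounds the expected cost by
\[
(1+q)(r+5)\opt_k(S)+(1+1/q)(h+3)kf.
\]
Take $r=L_t/(2+2q)$ and $h=\lceil\ln(6t)/\ln r\rceil$.
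For both choices of $q$ we have $\ln r=(1-o(1))\ln\ln t$.
Hence $h=(1+o(1))L_t$ and $(1+q)(r+5)=(\frac12+o(1))L_t$.
Let $k$ be the number of facilities in an optimal solution.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We use the hidden-path construction of~\cite{F08,L18}, with the parameters chosen so that the optimum pays almost nothing for connections.

\begin{theorem}
Every randomized algorithm for online facility location has competitive ratio at least $(1-o(1))L_t$ on $t$-semirandom streams.
\end{theorem}

\paragraph{The Metric Space:}
Let $h$ be the largest integer such that $2b^h\le t$ for $b=\lceil h\ln h\rceil+1$.
Then $h=(1+o(1))L_t$.
The space is the node set of a complete $h^3$-ary tree of depth $h$.
An edge between depths $i-1$ and $i$ has length $fb^{-i}$.

\paragraph{The Input and Its Order:}
Choose a uniformly random root-to-leaf path $x_0,\dots,x_h$, and put $b^i$ points at $x_i$ for $1\le i\le h$.
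There are at most $t$ points, so the adversary can deliver them in order of depth.
The delivery of the points at $x_i$ is called stage $i$.

\paragraph{The Optimal Cost:}
We have $d(x_i,x_h)\le fb^{-i}/(b-1)$.
A single facility at $x_h$ thus gives total cost at most $f(1+\frac h{b-1})\le f(1+\frac1{\ln h})$.

\paragraph{The Cost of an Algorithm:}
Call stage $i$ lucky if, just before it begins, at most $h$ facilities are open and one of them is in the subtree of $x_i$.
Given the past, $x_i$ is uniform among $h^3$ children, so the stage is lucky with probability at most $h^{-2}$.
With probability at least $1-1/h$, no stage is lucky.
In that event, either more than $h$ facilities are opened, or every stage $i$ begins with no facility in the subtree of $x_i$.
In such a stage the algorithm pays $f$ for a new facility or at least $b^i\cdot fb^{-i}=f$ for connections.
Its expected cost is therefore at least $(h-1)f$.
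The same bound holds for some fixed path, which proves the theorem. \qed

\section{$k$-Median Clustering on Streams}\label{sec:clustering}

From now on the stream is arbitrary, but fixed independently of the coins of the algorithm.
Let $P$ be the prefix read when a summary is requested, and let $\opt=\opt_k(P)$.
For the analysis, fix an optimal set $C$ of centers for $P$.
Let $c(p)$ be a center nearest to $p$, and let $d_p=d(p,c(p))$.
We take $z\in\{1,2\}$ and assume that $\eps\le1/10$ is smaller than a suitable absolute constant.

The algorithm uses two subroutines.
The first, $\mathcal G(f)$, contains the new ideas and is presented in Section~\ref{sec:G}.
It partitions the points it reads into groups, and each point creates at most one new group.
On request it outputs one weighted point per group.

\begin{theorem}\label{thm:G}
Let $f\ge0$.
Run $\mathcal G(f)$ on a fixed part of $P$ until it has $m$ groups or its input ends.
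Let $S$ be the points read, $N$ the final number of groups, and $\Gamma$ the output.
Then
\begin{enumerate}
\item[(a)] $E[f\cdot(N-k)^+]\le10^zE[\cost(S,C)]$;
\item[(b)] $W(S,\Gamma)^z\le2^z\cost(S,C)+Y$ for a random variable $Y\ge0$ with
\[
E[Y]=O(\eps)E[\cost(S,C)]+O(kf\eps^{-z-1}\log(1/\eps)).
\]
\end{enumerate}
The routine stores $O(m\eps^{-3})$ points, takes $O(m\eps^{-3})$ time per point, and computes $\Gamma$ in $O(m\eps^{-4})$ time.
\end{theorem}

The second is Lang's compression routine $\mathcal B(X,k)$.
We include its short proof because we need it for general $z$.

\begin{fact}[\cite{L18}]\label{fact:B}
Given a weighted set $X$ with $N$ distinct points, $\mathcal B(X,k)$ computes in $O(N^2)$ time a weighted set $Z$ on at most $(N+k)/2$ of these points, and a number $\lambda$ with $W(X,Z)\le\lambda\le2\opt_k(X)^{1/z}$.
\end{fact}
\begin{proof}
If $N\le k$, return $(X,0)$.
Otherwise join each $x$ to its nearest neighbor $\pi(x)$, breaking ties by a fixed order on pairs.
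The resulting graph is a forest, so it can be $2$-colored.
Set aside the $k$ points with the largest values of $w(x)d(x,\pi(x))^z$, where $w(x)$ is the weight.
Among the other points, take the larger color class and move each member $x$ to $\pi(x)$.
Let $\lambda^z$ be the cost of these moves.
Any solution with $k$ centers in $X$ costs at least the sum of the $N-k$ smallest values, hence at least $\lambda^z$.
Replacing each optimal center by its nearest point of $X$ gives such a solution of cost at most $2^z\opt_k(X)$.
\end{proof}

Algorithm~\ref{alg:main} runs $\mathcal G$ in phases and folds the outputs into an archive $\Psi_j$.
The archive is never fed back into $\mathcal G$.
A query is answered from a slightly old archive together with the recent outputs, so that the most expensive compressions do not affect the answer.

\begin{algorithm}
\caption{Input: integer $k\ge1$, accuracy $\eps$, a stream of points}\label{alg:main}
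\begin{algorithmic}[1]
\State $m\gets\lceil k\eps^{-z-2}\log_2(1/\eps)\rceil$, \ $h\gets\lceil\log_{10}(1/\eps)\rceil$, \ $\Psi_0\gets\varnothing$, \ $\ell_1\gets0$
\For{$j=1,2,\dots$}
  \State $f_j\gets\ell_j^z/m$
  \State run a fresh copy of $\mathcal G(f_j)$ until it has $m$ groups, and let $\Gamma_j$ be its output
  \State $(\Psi_j,\lambda_j)\gets\mathcal B(\Psi_{j-1}\cup\Gamma_j,k)$
  \State $\ell_{j+1}\gets\max(10\ell_j,\lambda_j)$
  \State discard $\Psi_i$ and $\Gamma_i$ for $i<j-h$
\EndFor
\Statex \textbf{Query during phase $J$:} let $\Gamma_J$ be the current output of $\mathcal G$, let $i=(J-1-h)^+$, and return $\Psi=\Psi_i\cup\Gamma_{i+1}\cup\dots\cup\Gamma_J$.
\end{algorithmic}
\end{algorithm}

By Fact~\ref{fact:B} and induction, every $\Psi_j$ has at most $2m$ distinct points.
Let $S_1,\dots,S_J$ be the parts of $P$ read in the successive phases.
Write $\Gamma_{\le j}=\Gamma_1\cup\dots\cup\Gamma_j$ and $\err=\sum_{j\le J}W(S_j,\Gamma_j)^z$.
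Given the history before phase $j$, both $f_j$ and the unread part of $P$ are fixed.
We may therefore apply Theorem~\ref{thm:G} to each phase conditionally and sum, using $\sum_j\cost(S_j,C)=\opt$.

\begin{lemma}\label{lem:archive}
$W(\Gamma_{\le j},\Psi_j)\le\frac{10}9\ell_{j+1}$ for $0\le j<J$.
\end{lemma}
\begin{proof}
By the triangle inequality and induction, the left side is at most $\sum_{i\le j}\lambda_i\le\sum_{i\le j}\ell_{i+1}$.
The numbers $\ell_i$ grow by a factor of at least $10$.
\end{proof}

The next two lemmas bound the facility cost and the error in terms of each other.

\begin{lemma}\label{lem:ell}
$E[\ell_J^z]=O(\opt+E[\err])$.
\end{lemma}
\begin{proof}
Let $N_j$ be the final number of groups in phase $j$, and let $H=\sum_{j\le J}f_j(N_j-k)^+$.
Theorem~\ref{thm:G}(a) gives $E[H]\le10^z\opt$.
We show that $\ell_J^z=O(H+\opt+\err)$ always holds.
This is clear if $J=1$.

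Suppose that $\ell_J=10\ell_{J-1}$.
Phase $J-1$ ended with $m\ge2k$ groups, so $\ell_{J-1}^z=mf_{J-1}\le2H$.

Otherwise $\ell_J=\lambda_{J-1}>10\ell_{J-1}$.
By Lemma~\ref{lem:archive}, the set $\Psi_{J-2}\cup\Gamma_{J-1}$ is within transport distance $\err^{1/z}+\ell_J/9$ of $S_1\cup\dots\cup S_{J-1}$.
Fact~\ref{fact:B} and~\eqref{eq:lip} give
$\ell_J\le2(\opt^{1/z}+\err^{1/z}+\ell_J/9)$.
Hence $\ell_J\le3(\opt^{1/z}+\err^{1/z})$.
\end{proof}

\begin{lemma}\label{lem:err}
$E[\ell_J^z]=O(\opt)$ and $E[(\err-2^z\opt)^+]=O(\eps)\opt$.
\end{lemma}
\begin{proof}
By the choice of $m$, the last term in Theorem~\ref{thm:G}(b) is $O(\eps\ell_j^z)$ in phase $j$.
Since $\sum_{j\le J}\ell_j^z\le\frac{10}9\ell_J^z$, summing over the phases gives
\begin{equation}\label{eq:self}
E[(\err-2^z\opt)^+]=O(\eps)\big(\opt+E[\ell_J^z]\big).
\end{equation}
With Lemma~\ref{lem:ell}, this yields $E[\err]=O(\opt)+O(\eps)E[\err]$.
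The expectation is finite because $\err\le|P|\operatorname{diam}(P)^z$.
For small $\eps$ we conclude that $E[\err]=O(\opt)$.
Lemma~\ref{lem:ell} now gives the first claim, and~\eqref{eq:self} gives the second.
\end{proof}

These bounds combine to give our main theorem.

\begin{theorem}\label{thm:main}
Let $z\in\{1,2\}$ and $0<\eps\le1/2$.
There is a one-pass algorithm that stores $O(k\eps^{-z-5}\log(1/\eps))$ points and has worst-case update time of the same order, with the following guarantee.
After any fixed stream $P$, in any order and any metric space, it reports a weighted subset $\Psi$ of $P$ with
\[
E\big[(W(P,\Psi)^z-2^z\opt_k(P))^+\big]\le\eps\,\opt_k(P).
\]
In particular, $E[W(P,\Psi)^z]\le(2^z+\eps)\opt_k(P)$.
For fixed $\eps$, reporting $\Psi$ takes $O(k^2)$ time.
\end{theorem}
\begin{proof}
Consider the index $i$ used by the query.
Either $i=0$ and $\ell_{i+1}=0$, or $\ell_{i+1}\le10^{-h}\ell_J\le\eps\ell_J$.
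By Lemma~\ref{lem:archive}, $W(P,\Psi)\le\err^{1/z}+\frac{10}9\eps\ell_J$.
By convexity,
\[
W(P,\Psi)^z\le(1+\eps)^{z-1}\big(\err+\eps(\tfrac{10}9\ell_J)^z\big).
\]
Lemma~\ref{lem:err} gives the stated bound with $O(\eps)$ in place of $\eps$.
It remains to divide $\eps$ by a constant.

The archives and outputs occupy $O(mh)$ points, and $\mathcal G$ occupies $O(m\eps^{-3})$.
The work at the end of a phase takes $O(m^2+m\eps^{-4})$ time.
We spread it over the next $\lfloor m/2\rfloor$ arrivals, which wait in a queue, and afterwards process two points per arrival until the queue is empty.
A complete phase reads at least $m$ points, so the queue is empty by the time that phase ends.
Thus each update takes $O(m\eps^{-3})$ time.
A query first finishes any pending work.
\end{proof}

Neither the dependence on $k$ nor the constant can be improved.
A stream of $k$ distinct points has $\opt=0$, so all of them must be stored.
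If the stream consists of the $n$ leaves of a star with unit edges, then $\opt\le n$, while every summary on $s$ stream points has $W(P,\Psi)^z\ge2^z(n-s)$; compare~\cite{BLLR21}.

By Markov's inequality, $W(P,\Psi)^z\le(2^z+\eps/\eta)\opt$ with probability at least $1-\eta$.
For a logarithmic dependence on $1/\eta$, run $O(\log(1/\eta))$ independent copies.
With probability $1-\eta$, most of the summaries are within $w=((2^z+3\eps)\opt)^{1/z}$ of $P$.
In that event, the summary with the least median transport distance to all the summaries is within $3w$ of $P$.

\begin{corollary}
Fix $\eps>0$ and an offline $\gamma$-approximation for weighted $k$-median with centers among the input points.
A one-pass algorithm storing $O(k)$ points can find $k$ centers of expected cost at most $(2+6\gamma+\eps)\opt_k(P)$.
\end{corollary}
\begin{proof}
Let $w=W(P,\Psi)$.
By~\eqref{eq:lip} and the last step in the proof of Fact~\ref{fact:B}, some $k$ points of $\Psi$ have cost at most $2(\opt+w)$ on $\Psi$.
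The offline algorithm applied to $\Psi$ therefore returns centers of cost at most $w+2\gamma(\opt+w)$ on $P$.
Take expectations and rescale $\eps$.
\end{proof}

\subsection{The $\mathcal G(f)$ Routine}\label{sec:G}

Each point $p$ draws an independent uniform $u_p\in(0,1)$ and receives the radius $\rho_p=(fu_p)^{1/z}$.
The routine maintains a set $F$ of open facilities, each of which owns a group.
For a location $v$, we now define
\[
\delta(v)=\min_{x\in F}\big(d(v,x)+\rho_x/2\big),
\]
with $\delta(v)=\infty$ if $F$ is empty.
An arriving point $p$ is handled as follows.
\begin{enumerate}
\item If $\delta(p)\le\rho_p$, then $p$ joins the group of a facility that attains $\delta(p)$.
\item Otherwise $p$ opens as a facility with group $\{p\}$.
Every other facility $x$ with $d(p,x)+\rho_p/2\le\rho_x/2$ closes, and its group is merged into that of $p$.
\end{enumerate}
The opening rule is a variant of Meyerson's, and the closing rule is a variant of Fotakis's~\cite{F11}.
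Sums of a distance and a random radius also serve as keys in the analysis of~\cite{GLR26}.

The groups are not stored.
For each group we keep its facility, its size, and $s+s'$ independent uniform samples, where $s=\lceil1/\eps\rceil$ and $s'=\lceil\eps^{-3}\rceil$.
These are maintained by reservoir sampling: when groups of sizes $w$ and $w'$ unite, each sample slot independently takes the entry of the first group with probability $w/(w+w')$.
A joining point is treated as a group of size one.
The groups and the stopping time depend only on the radii.
Given the radii, the samples of each group are therefore independent and uniform.

The \emph{candidates} of a group are its facility and its first $s$ samples.
Its \emph{representative} is the candidate that has the least cost on the other $s'$ samples.
Estimating a $1$-median from a sample in this way goes back to Indyk~\cite{I99}.
The output $\Gamma$ consists of the representatives, weighted by the sizes of their groups.
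The space and time bounds of Theorem~\ref{thm:G} are immediate.

We first count the facilities.
Call $p$ \emph{outlying} if $\rho_p<10d_p$.

\begin{lemma}\label{lem:count}
At any time, at most $k$ open facilities are not outlying.
\end{lemma}
\begin{proof}
Suppose that $p$ opens while $x$ is open, that $c(p)=c(x)$, and that neither point is outlying.
Then $d(p,x)\le0.1\rho_p+0.1\rho_x$.
Since $p$ opens, $\rho_p<\delta(p)\le0.1\rho_p+0.6\rho_x$, and so $\rho_p<\frac23\rho_x$.
Therefore $d(p,x)+\rho_p/2\le0.6\rho_p+0.1\rho_x\le\rho_x/2$, and $x$ closes.
Each center thus has at most one open facility that is not outlying.
\end{proof}

A point may change facilities many times, but it never ends up far from where it started.
Define
\[
\Delta_p=\min_q\big(d(p,q)+\rho_q\big),
\]
where $q$ ranges over $p$ and all points read by the routine before $p$.

\begin{lemma}\label{lem:promise}
The facility $y$ that owns $p$ always satisfies $d(p,y)\le\Delta_p$.
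\end{lemma}
\begin{proof}
If $x$ is closed by $x'$, then $d(v,x')+\rho_{x'}/2\le d(v,x)+\rho_x/2$ for every $v$.
Hence $\delta(v)$ never increases.
Neither does $d(p,y)+\rho_y/2$, where $y$ is the current owner of $p$.
Just after $p$ is processed, the latter quantity is at most $\min(\delta(p),\rho_p)$, with $\delta(p)$ evaluated on arrival.
For an earlier point $q$ we have $\delta(q)\le\rho_q$ from the time $q$ is processed.
Thus $\delta(p)\le d(p,q)+\rho_q$.
\end{proof}

We cannot afford to charge $\Delta_p$ to every point, since this may cost $f$ at every scale around every center.
We charge it only at scales where other centers are present.

\begin{definition}
A scale $\sigma>0$ is \emph{crowded} at $c\in C$ if $\eps\sigma\le d(c,c')\le\sigma/\eps$ for some $c'\in C$.
Let $\kappa_p$ be the largest scale $\sigma\le\Delta_p$ that is crowded at $c(p)$, or $0$ if there is none.
The \emph{budget} of $p$ is
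\[
b_p=\max\Big(\frac{2d_p}{1-\eps},\ \kappa_p\Big).
\]
\end{definition}

\noindent
The maximum defining $\kappa_p$ exists because the crowded scales form a finite union of closed intervals.
The definition has the following consequence:
\begin{equation}\label{eq:gap}
\text{if $\Delta_p>b_p$, then every $c'\in C$ has $d(c(p),c')\le\eps b_p$ or $d(c(p),c')>\Delta_p/\eps$.}
\end{equation}
Indeed, if some $c'$ violated this, then $\min(d(c(p),c')/\eps,\Delta_p)$ would be a crowded scale in $(b_p,\Delta_p]$.

The next lemma shows that the budgets are affordable.
Its first step is the usual reason that net-trees have linear size~\cite{HM06}.

\begin{lemma}\label{lem:budget}
$\sum_{p\in S}b_p^z\le(\frac2{1-\eps})^z\cost(S,C)+\Lambda$, where $\Lambda\ge0$ and $E[\Lambda]=O(kf\eps^{-z-1}\log(1/\eps))$.
\end{lemma}
\begin{proof}
For $i\in\mathbb Z$, let $\tau_i=\eps2^i/4$.
Choose sets $C_i\subseteq C$ with $C_{i+1}\subseteq C_i$, such that the points of $C_i$ are more than $\tau_i$ apart and every center $c$ is within $\tau_i$ of some $\nu_i(c)\in C_i$.
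These are obtained by starting from a single center for large $i$ and adding centers greedily as $i$ decreases.

Call $(i,v)$ \emph{active} if $v\in C_i$ and another point of $C_i$, its partner, is within $10\tau_i/\eps^2$ of $v$.
Let $g=\lceil\log_2(20/\eps^2)\rceil$, so that $\tau_{i+g}\ge20\tau_i/\eps^2$.
If $(i,v)$ is active and $v\in C_{i+g}$, then the partner of $v$ lies in $C_i\setminus C_{i+g}$, and no two such $v$ share a partner.
So there are at most $2|C_i\setminus C_{i+g}|$ active pairs with first coordinate $i$.
Each center lies in $C_i\setminus C_{i+g}$ for at most $g$ values of $i$.
Hence there are at most $2gk$ active pairs in all.

For an active pair $(i,v)$ and an integer $0\le l<4/\eps$, the \emph{cell} $(i,v,l)$ consists of the input points $p$ with $\nu_i(c(p))=v$ and $\lfloor d_p/\tau_i\rfloor=l$.
The cells do not depend on the radii.
Draw radii in advance for the whole input of the routine, including the points after it stops.
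Call a point of the cell \emph{early} if it strictly precedes every point of the cell that has radius at most $\tau_i$.
For $f>0$, a radius is at most $\tau_i$ with probability $\min(1,\tau_i^z/f)$.
The expected number of early points in the cell is thus at most $f/\tau_i^z$, which is also true for $f=0$.
Charge $(8\tau_i/\eps)^z$ for each early point of each cell, and let $\Lambda$ be the total charge.
Then $E[\Lambda]\le2gk\lceil4/\eps\rceil(8/\eps)^zf$, as required.

It remains to show that $\Lambda$ pays $\kappa_p^z$ for every $p\in S$ with $\kappa_p>2d_p/(1-\eps)$.
Choose $i$ with $2^i\le\kappa_p<2^{i+1}$, which means that $4\tau_i\le\eps\kappa_p<8\tau_i$.
As $\kappa_p$ is crowded, some center $c'$ has $4\tau_i\le d(c(p),c')\le8\tau_i/\eps^2$.
Then $\nu_i(c')$ is a partner of $v=\nu_i(c(p))$, so $(i,v)$ is active.
Since $d_p<\kappa_p/2<4\tau_i/\eps$, the point $p$ lies in a cell $(i,v,l)$.

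Every $q$ in this cell has $d(p,q)\le d_p+2\tau_i+d_q\le2d_p+3\tau_i$.
If $p$ were not early, then some such $q$, no later than $p$, would have $\rho_q\le\tau_i$.
This would give
\[
\kappa_p\le\Delta_p\le2d_p+4\tau_i\le2d_p+\eps\kappa_p,
\]
contrary to the choice of $p$.
So $p$ is early, and its charge exceeds $\kappa_p^z$.
\end{proof}

We now show that the budgets suffice.
If the facility of a group is too far from some member, then the nearby centers must form a tight and isolated clump.
In that case a sample near the clump can take the place of the facility.

\begin{lemma}\label{lem:group}
Let $Q$ be a group with facility $y$, and let $c=c(y)$.
Every $p\in Q$ has $d(p,c)\le3b_p$.
Moreover, at least one of the following holds:
\begin{enumerate}
\item[(i)] $d(p,y)\le b_p$ for all $p\in Q$;
\item[(ii)] $d(p,a)\le(1+15\eps)b_p$ for all $p\in Q$ and all $a$ with $d(a,c)\le\min(d_y,d(p,c))$.
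\end{enumerate}
\end{lemma}
\begin{proof}
For $p\in Q$ we have $d_p\le b_p/2$, and $d(p,y)\le\Delta_p$ by Lemma~\ref{lem:promise}.
Also
\[
d_y\le d(y,c(p))\le d_p+d(p,y),\qquad\text{and so}\qquad d(c(p),c)\le2(d_p+d(p,y)).
\]
Call $p$ \emph{settled} if $\Delta_p\le b_p$.
A settled point satisfies
\begin{equation}\label{eq:settled}
d(p,y)\le b_p,\qquad d_y\le1.5b_p,\qquad d(c(p),c)\le3b_p.
\end{equation}
An unsettled point has $d(c(p),c)\le3\Delta_p\le\Delta_p/\eps$, so~\eqref{eq:gap} gives
\begin{equation}\label{eq:unsettled}
d(c(p),c)\le\eps b_p,\qquad d(p,c)\le(\tfrac12+\eps)b_p.
\end{equation}
In both cases $d(p,c)\le3b_p$.

Suppose that (i) fails, so that $D=d(q,y)>b_q$ for some $q\in Q$.
Then $q$ is unsettled.
By~\eqref{eq:unsettled} we have $d(q,c)\le0.6D$ and $d(c(q),c)\le\eps D$.
It follows that $0.4D\le d_y\le1.5D$.
By~\eqref{eq:gap}, each center is either within $\eps D$ of $c(q)$ or farther than $D/\eps$ from it.
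Hence each center is either within $2\eps D\le5\eps d_y$ of $c$, or farther than $(1/\eps-\eps)D\ge0.6d_y/\eps$ from $c$.

Let $p$ and $a$ be as in (ii), and note that $d(p,a)\le2d(p,c)$.
If $p$ is unsettled, then~\eqref{eq:unsettled} finishes the proof.
If $p$ is settled and $d(c(p),c)\le5\eps d_y$, then~\eqref{eq:settled} gives $d(p,c)\le(\frac12+7.5\eps)b_p$, which also suffices.
In the remaining case $p$ is settled and $0.6d_y/\eps\le d(c(p),c)\le3b_p$.
Then $d_y\le5\eps b_p$, and $d(p,a)\le d(p,y)+2d_y\le(1+10\eps)b_p$.
\end{proof}

The routine cannot tell which alternative holds, but its choice of representative does nearly as well.

\begin{lemma}\label{lem:rep}
Condition on the radii.
Let $\hat a$ be the representative of a group $Q$, and let $\beta=\sum_{p\in Q}b_p^z$.
Then $E[(\cost(Q,\hat a)-\beta)^+]=O(\eps)\beta$.
\end{lemma}
\begin{proof}
Let $a^*$ be a candidate of least cost on $Q$.
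We first show that
\begin{equation}\label{eq:cand}
\cost(Q,a^*)\le(1+15\eps)^z\beta+U,\qquad\text{where }U\ge0\text{ and }E[U]\le6^z\beta/s.
\end{equation}
In case (i) of Lemma~\ref{lem:group}, use the candidate $y$ and $U=0$.
In case (ii), use the candidate $a$ nearest to $c$, which has $d(a,c)\le d_y$.
A point $p$ with $d(p,c)\ge d(a,c)$ costs at most $(1+15\eps)^zb_p^z$.
Any other point costs at most $(2d(a,c))^z$; let $U$ be the sum of these latter bounds.
Let $X_1,\dots,X_s$ be the values of $d(\cdot,c)^z$ at the first $s$ samples, and let $X_0$ be its value at one more independent sample.
Since $d(a,c)^z\le\min_{1\le i\le s}X_i$,
\[
E[U]\le2^z|Q|\,E\Big[X_1\cdot\mathbf 1\big\{X_0<\min_{2\le i\le s}X_i\big\}\Big]\le\frac{2^z|Q|\,E[X_1]}s\le\frac{6^z\beta}s.
\]
The last step uses $d(p,c)\le3b_p$.
This proves~\eqref{eq:cand}.

Now condition on the candidates as well.
Write $\mu(a)=\cost(Q,a)/|Q|$ and $\mu^*=\mu(a^*)$.
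Consider a candidate $a$ with $\gamma=\mu(a)-\mu^*>\eps\mu^*$, and let $R=d(a,a^*)$.
Averaging the triangle inequality over $Q$ gives $R^z\le2(\gamma+2\mu^*)$.
For a uniform $e\in Q$, let $T=d(e,a^*)$ and $V=d(e,a)^z-T^z$, so that $E[V]=\gamma$.
Because $|R-T|\le d(e,a)\le R+T$, we have $|V-R|\le2\min(R,T)$ when $z=1$, and $|V-R^2|\le2RT$ when $z=2$.
In both cases $(V-R^z)^2\le4R^zT^z$, and therefore $\operatorname{Var}(V)\le8\mu^*(\gamma+2\mu^*)$.

The candidate $a$ is selected only if the mean of $s'$ independent copies of $V$ is at most $0$.
By Chebyshev's inequality,
\[
\gamma\Pr[\hat a=a]\le\frac{8\mu^*(\gamma+2\mu^*)}{s'\gamma}\le24\eps^2\mu^*.
\]
There are at most $s+1$ candidates, so $E[\mu(\hat a)-\mu^*]\le\eps\mu^*+24(s+1)\eps^2\mu^*=O(\eps)\mu^*$.
Together with~\eqref{eq:cand}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
By Lemma~\ref{lem:count}, $(N-k)^+$ is at most the number of outlying points in $S$.
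The event $p\in S$ depends only on earlier radii, and $f\Pr[\rho_p<10d_p]\le10^zd_p^z$.
Summing over $p$ gives (a).

For (b), move every group to its representative.
By Lemma~\ref{lem:rep}, this costs at most $\sum_{p\in S}b_p^z+\xi$, where $\xi\ge0$ and $E[\xi]=O(\eps)E[\sum_{p\in S}b_p^z]$.
Apply Lemma~\ref{lem:budget} and set $Y=((\frac2{1-\eps})^z-2^z)\cost(S,C)+\Lambda+\xi$.
\end{proof}

\subsection{Extension to Other Functions}

Suppose that a point at distance $x$ from its center costs $\varphi(x)$, where $\varphi$ is nondecreasing and vanishes only at $0$, and $\varphi(x)/x^2$ is nonincreasing.
Then $\sqrt{\varphi(x)}/x$ is nonincreasing, so $\sqrt\varphi$ is subadditive and $\sqrt{\varphi\circ d}$ is a metric.
Theorem~\ref{thm:main} with $z=2$ in this metric gives the factor $4+\eps$ with $O(k)$ points.
This covers the Huber, Cauchy and Tukey estimators considered in~\cite{L18}.

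For an arbitrary constant $z\ge1$ we still obtain a constant factor.
The restriction $z\in\{1,2\}$ was needed only for Lemma~\ref{lem:rep}.
Let the representative of $Q$ instead be a single uniform sample $a$.
By Lemma~\ref{lem:group},
\[
E[\cost(Q,a)]\le2^z\sum_{p\in Q}d(p,c)^z\le6^z\sum_{p\in Q}b_p^z.
\]
Lemma~\ref{lem:budget} then gives $E[\err]=O(\opt)+O(\eps)E[\ell_J^z]$.
Take $\eps$ to be a small constant depending on $z$.
Lemma~\ref{lem:ell} shows that both expectations are $O(\opt)$, and Lemma~\ref{lem:archive} gives $E[W(P,\Psi)^z]=O(\opt)$.
The space and the update time remain $O(k)$.

We do not treat dissimilarities that are only known to satisfy a weak triangle inequality, for which~\cite{L18} sketches an $O(k\log t)$ bound.

\section{Discussion of the Role of Stream Order}

The two problems respond differently to a bounded adversary.
In online facility location, a decision made at each scale is permanent, and the adversary can extract the price of one facility per scale.
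A clustering algorithm can merge its earlier clusters, and then it pays only for the scales at which the optimal centers are separated from one another.
The dependence on $t$ in earlier space bounds came from the online subroutine and is not inherent in clustering.

\paragraph{Open Question:}
Our algorithm stores $O(k\eps^{-6}\log(1/\eps))$ points for $k$-median, and we have not tried to optimize the exponent.
What is the least number of stored points that allows the factor $2+\eps$ with failure probability $\eta$?
In particular, do $O(k+\log(1/\eta))$ points suffice for fixed $\eps$?

\begin{thebibliography}{99}
\small
\bibitem{BLLR21} V. Braverman, H. Lang, K. Levin, and Y. Rudoy. Metric $k$-median clustering in insertion-only streams. \emph{Discrete Applied Mathematics}, 2021.
\bibitem{BMOR11} V. Braverman, A. Meyerson, R. Ostrovsky, A. Roytman, M. Shindler, and B. Tagiku. Streaming $k$-means on well-clusterable data. In \emph{SODA}, 2011.
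\bibitem{COP03} M. Charikar, L. O'Callaghan, and R. Panigrahy. Better streaming algorithms for clustering problems. In \emph{STOC}, 2003.
\bibitem{CWZ23} V. Cohen-Addad, D. P. Woodruff, and S. Zhou. Streaming Euclidean $k$-median and $k$-means with $o(\log n)$ space. In \emph{FOCS}, 2023.
\bibitem{F06} D. Fotakis. Incremental algorithms for facility location and $k$-median. \emph{Theoretical Computer Science}, 2006.
\bibitem{F08} D. Fotakis. On the competitive ratio for online facility location. \emph{Algorithmica}, 2008.
\bibitem{F11} D. Fotakis. Memoryless facility location in one pass. \emph{ACM Transactions on Algorithms}, 2011.
\bibitem{GLR26} F. Grandoni, S. Leonardi, and M. Russo. Metric facility location under batched random order. arXiv:2611.04920, 2026.
\bibitem{GM06} S. Guha and A. McGregor. Approximate quantiles and the order of the stream. In \emph{PODS}, 2006.
\bibitem{GMMMO03} S. Guha, A. Meyerson, N. Mishra, R. Motwani, and L. O'Callaghan. Clustering data streams: Theory and practice. \emph{IEEE Transactions on Knowledge and Data Engineering}, 2003.
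\bibitem{HM06} S. Har-Peled and M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM Journal on Computing}, 2006.
\bibitem{HJ26} Y. Huang and S. H.-C. Jiang. The power of arrival times in random-order online facility location. arXiv:2607.10564, 2026.
\bibitem{I99} P. Indyk. Sublinear time algorithms for metric space problems. In \emph{STOC}, 1999.
\bibitem{KNR23} H. Kaplan, D. Naori, and D. Raz. Almost tight bounds for online facility location in the random-order model. In \emph{SODA}, 2023.
\bibitem{L18} H. Lang. Online facility location on semi-random streams. arXiv:1711.09384, 2017. Conference version in \emph{SODA}, 2018.
\bibitem{M01} A. Meyerson. Online facility location. In \emph{FOCS}, 2001.
\bibitem{PT26} B. Peng and Z. G. Tang. Random-order online facility location beyond uniform opening costs. arXiv:2607.22496, 2026.
\bibitem{WWXZ26} L. Wang, D. P. Woodruff, S. Xie, and S. Zhou. Space-optimal streaming algorithms via efficient encodings. arXiv:2611.40650, 2026.
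\end{thebibliography}

\end{document}
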